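\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Matricial ranges, Cartesian decompositions, and unital contractive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_3$ be the $3\times3$ nilpotent Jordan block. Dey, Dhang and Mukherjee
proved that a unital contractive map $\varphi$ on the operator system generated
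by $J_3$ is $2$-positive, and that it is completely positive if $0$ is not an
interior point of the numerical range of $\varphi(J_3)$. Their proofs rest on
two dilation theorems for matrices satisfying $BB^*+B^*B\leq I$. We prove both
results in a few lines from the Cartesian decomposition of $B$, with no
dilations. In the second result, our argument needs only that $\varphi$ is
positive. The same method gives their theorem on the normal matrix
$\diag(1,-1,i,-i)$. Finally, we exhibit a unital contractive map on the operator
system generated by $J_3$ which is not $3$-positive, disproving a conjecture
from their article.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{H}$ be a complex Hilbert space. We write $\BH$ for the bounded
operators on $\mathcal{H}$ and $\M_n$ for the complex $n\times n$ matrices. An
operator $T$ generates the operator system
$\OS(T)=\operatorname{span}\{I,T,T^*\}$, and its \textit{$n$th matricial range}
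is
\[
W_n(T)=\{\varphi(T):\ \varphi:\OS(T)\to\M_n
\text{ is unital and completely positive}\}.
\]
The numerical range of $T$, its interior, and the numerical radius of $T$ are
denoted by $W(T)$, $W(T)^\circ$ and $w(T)$. The matrix $J_n\in\M_n$ has ones on
the superdiagonal and zeros elsewhere.

Matricial ranges go back to the 1972 article of Arveson \cite{WA}. By his work
and that of Ando \cite{TA}, unital positive maps on $\OS(J_2)$ are completely
positive, so that $W_n(J_2)=\{X\in\M_n:w(X)\leq\frac12\}$. Tso-Wu \cite{TW}
showed that positivity implies complete positivity for every quadratic
generator. In 2001, Choi-Li \cite{CL} did the same for $3\times3$ matrices with
a nontrivial reducing subspace. The implication fails for $J_3$; see \cite{CL2}.

In 2025, Dey-Dhang-Mukherjee \cite{DDM} considered contractive maps in place of
positive ones. Their main result has two parts: a unital contractive map
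$\varphi$ on $\OS(J_3)$ is always $2$-positive \cite[Theorem 5.1]{DDM}, and it
is completely positive when $0\notin W(\varphi(J_3))^\circ$
\cite[Theorem 6.1]{DDM}. Both parts reduce to an inequality for matrices $B$
with $BB^*+B^*B\leq I$. To prove it, they dilate any solution of
$BB^*+B^*B=I$ to a direct sum of $2\times2$ matrices with zero diagonal. For the
first part, they also dilate each $2\times2$ solution of the inequality to a
$4\times4$ solution of the equation. We know of no other earlier proof.

This article proves both parts without either dilation theorem. Write $B=H-iK$
with $H,K$ self-adjoint, so that the constraint reads $H^2+K^2\leq\frac12I$.
Each part then follows from one observation.
\begin{itemize}
\item If $B\in\M_2$, a rotation makes $\tr K=0$. Then $K^2$ is a scalar, and
the constraint becomes the numerical inequality $\|H\|^2+\|K\|^2\leq\frac12$.
\item In any dimension, $H$ is dominated by $(\frac12I-K^2)^{1/2}$, which
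commutes with $K$. When the real part of $\varphi(J_3)$ is positive, this
reduces the problem to scalar $H$ and $K$.
\end{itemize}
The first observation is combined with the standard argument that $\ell_1^2$
has a unique operator space structure; see Paulsen \cite{VP1} and Pisier
\cite[Chapter 3]{GP}. The domination in the second is already used in
\cite{DDM}. What we add is the use of commutativity, which removes the dilation
and weakens the hypothesis from contractivity to positivity.

The article is arranged in the following way. Section \ref{prelim} recalls,
with proofs, the elementary test for $n$-positivity on $\OS(J_3)$. The two parts
of the main result are proved in Sections \ref{two} and \ref{cp}. The remaining
sections are supplements. Section \ref{normal} treats $\diag(1,-1,i,-i)$, and
Section \ref{examples} gives a counterexample to \cite[Conjecture 6.11]{DDM}.

\section{Preliminaries}\label{prelim}

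In this section, we fix notation and express $n$-positivity as an operator
inequality. A linear map $\varphi$ on an operator system is
\textit{$n$-positive} if $\varphi_n=\mathrm{id}_{\M_n}\otimes\varphi$ is
positive, and \textit{completely positive} if this holds for all $n$. A unital
$2$-positive map is contractive, because $\|S\|\leq1$ is equivalent to
$\left(\begin{smallmatrix}I&S\\S^*&I\end{smallmatrix}\right)\geq0$.

For $X\in\BH$, let $\varphi_X:\OS(J_3)\to\OS(X)$ be the unital linear map with
$\varphi_X(J_3)=X$ and $\varphi_X(J_3^*)=X^*$. We put $\Re(S)=\frac12(S+S^*)$,
so that $w(S)$ is the least $r$ with $\Re(zS)\leq rI$ for all $|z|=1$. Given
$X\in\BH$ and $B\in\M_n$, we always write
\[
X=X_1+iX_2,\qquad B=H-iK
\]
with $X_1,X_2,H,K$ self-adjoint. Then
\begin{equation}\label{cartesian}
BB^*+B^*B=2(H^2+K^2),\qquad \Re(B\otimes X)=H\otimes X_1+K\otimes X_2.
\end{equation}

The next two lemmas are routine, and are also the starting point of \cite{DDM}.

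\begin{lem}\label{J3}
Let $\alpha,\beta\in\CC$ and $B\in\M_n$.
\begin{enumerate}
\item $\|\alpha J_3+\beta J_3^*\|=\sqrt{|\alpha|^2+|\beta|^2}$.
\item $I-B\otimes J_3-B^*\otimes J_3^*\geq0$ if and only if $BB^*+B^*B\leq I$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix in (1) sends $(x,y,z)$ to $(\alpha y,\beta x+\alpha z,\beta y)$. The
Cauchy-Schwarz inequality gives the upper bound, which is attained at $(0,1,0)$.
The matrix in (2) has the block form
\[
\begin{pmatrix}I&-B&0\\-B^*&I&-B\\0&-B^*&I\end{pmatrix},
\]
and the Schur complement of the first and last diagonal blocks is $I-B^*B-BB^*$.
\end{proof}

\begin{lem}\label{test}
The map $\varphi=\varphi_X$ is $n$-positive if and only if
$\Re(B\otimes X)\leq\frac12I$ for every $B\in\M_n$ with $BB^*+B^*B\leq I$.
\end{lem}

\begin{proof}
A positive element of $\M_n\otimes\OS(J_3)$ has the form
$P=A\otimes I-B\otimes J_3-B^*\otimes J_3^*$, and its diagonal block $A$ is
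positive. By Lemma \ref{J3}(2), the stated condition says exactly that
$\varphi_n(P)\geq0$ for all such $P$ with $A=I$. To pass from this case to a
general $A$, let $\varepsilon>0$ and $R=(A+\varepsilon I)^{-1/2}$. The element
$(R\otimes I)(P+\varepsilon I)(R\otimes I)$ is positive and has diagonal blocks
$I$. Hence its image $(R\otimes I)(\varphi_n(P)+\varepsilon I)(R\otimes I)$ is
positive. Thus $\varphi_n(P)+\varepsilon I\geq0$ for every $\varepsilon>0$.
\end{proof}

By a \textit{rotation} we mean the replacement of $(B,X)$ by
$(e^{i\theta}B,e^{-i\theta}X)$ with $\theta$ real. It leaves $B\otimes X$,
$BB^*+B^*B$ and $w(X)$ unchanged.

\section{$2$-positivity on the operator system generated by $J_3$}\label{two}

In this section, we prove the first part of the main result, which is
\cite[Theorem 5.1]{DDM}.

\begin{thm}\label{main1}
For $X\in\BH$, the following conditions are equivalent.
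\begin{enumerate}
\item $\varphi_X$ is $2$-positive.
\item $\varphi_X$ is contractive.
\item $\|\alpha X+\beta X^*\|\leq\sqrt{|\alpha|^2+|\beta|^2}$ for all
$\alpha,\beta\in\CC$.
\end{enumerate}
\end{thm}

We first write out the $\ell_1^2$ argument mentioned in the introduction.

\begin{lem}\label{unitary}
Let $H,K\in\M_n$ and $X_1,X_2\in\BH$ be self-adjoint, with $\|H\|\leq s$ and
$\|K\|\leq t$. Then
\[
\|H\otimes X_1+K\otimes X_2\|\leq\max_{|z|=1}\|szX_1+tX_2\|.
\]
\end{lem}

\begin{proof}
We have $H+i(s^2I-H^2)^{1/2}=sU$ and $K+i(t^2I-K^2)^{1/2}=tV$ for some unitaries
$U,V$. So $H\otimes X_1+K\otimes X_2$ is the real part of
$sU\otimes X_1+tV\otimes X_2$. The latter operator has the same norm as
$sV^*U\otimes X_1+tI\otimes X_2$. Diagonalizing the unitary $V^*U$ turns this
into $\bigoplus_j(sz_jX_1+tX_2)$ with $|z_j|=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
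\textbf{(1)$\Rightarrow$(2):} This was noted in Section \ref{prelim}.

\noindent\textbf{(2)$\Rightarrow$(3):} Apply Lemma \ref{J3}(1).

\noindent\textbf{(3)$\Rightarrow$(1):} Let $B\in\M_2$ satisfy $BB^*+B^*B\leq I$.
Rotations preserve (3), so we may assume that $\tr B$ is real, that is,
$\tr K=0$. Put $s=\|H\|$ and $t=\|K\|$. The two eigenvalues of $K$ are $\pm t$,
so $K^2=t^2I$. By \eqref{cartesian},
\[
s^2+t^2=\|H^2+K^2\|\leq\tfrac12.
\]
For $|z|=1$, condition (3) and the parallelogram law give
\[
\|szX_1+tX_2\|=\left\|\frac{sz-it}{2}X+\frac{sz+it}{2}X^*\right\|
\leq\sqrt{\frac{s^2+t^2}{2}}\leq\frac12.
\]
Hence $\|\Re(B\otimes X)\|\leq\frac12$ by Lemma \ref{unitary}, and $\varphi_X$
is $2$-positive by Lemma \ref{test}.
\end{proof}

An $n$-positive map from an operator system into $\M_n$ is completely positive
\cite[Theorem 6.1]{VP}. As in \cite{DDM}, the theorem therefore determines the
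second matricial range.

\begin{cor}
A matrix $X\in\M_2$ lies in $W_2(J_3)$ if and only if it satisfies condition
(3) of Theorem \ref{main1}.
\end{cor}

\section{Complete positivity on the operator system generated by $J_3$}\label{cp}

In this section, we prove the second part of the main result. The equivalence
of (1), (2) and (3) below is \cite[Theorem 6.1]{DDM}. Conditions (4) and (5)
strengthen that theorem.

\begin{thm}\label{main2}
For $X\in\BH$ with $0\notin W(X)^\circ$, the following conditions are
equivalent.
\begin{enumerate}
\item $\varphi_X$ is completely positive.
\item $\varphi_X$ is contractive.
\item $\|\alpha X+\beta X^*\|\leq\sqrt{|\alpha|^2+|\beta|^2}$ for all
$\alpha,\beta\in\CC$.
\item $\varphi_X$ is positive.
\item $w(X)\leq\frac1{\sqrt2}$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{(1)$\Rightarrow$(2)$\Rightarrow$(3):} These hold as in Theorem
\ref{main1}.

\noindent\textbf{(3)$\Rightarrow$(5):} Take $\alpha=z/2$ and
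$\beta=\overline{z}/2$ with $|z|=1$.

\noindent\textbf{(4)$\Leftrightarrow$(5):} This is Lemma \ref{test} with $n=1$.

\noindent\textbf{(5)$\Rightarrow$(1):} Let $B\in\M_n$ satisfy $BB^*+B^*B\leq I$.
As $W(X)$ is convex and $0\notin W(X)^\circ$, the set $W(X)$ lies in a closed
half-plane whose boundary passes through $0$. After a rotation, $X_1\geq0$.

Put $C=(\frac12I-K^2)^{1/2}$. By \eqref{cartesian}, $H^2\leq C^2$. This forces
$H\leq C$, since a unit vector $v$ with $(H-C)v=\lambda v$ and $\lambda>0$ would
satisfy $\|Hv\|=\|Cv+\lambda v\|>\|Cv\|$. In an orthonormal basis of
eigenvectors of $K$, we have $K=\diag(k_j)$ and $C=\diag(c_j)$ with
$c_j^2+k_j^2=\frac12$. Therefore
\[
\Re(B\otimes X)\leq C\otimes X_1+K\otimes X_2
=\bigoplus_{j=1}^n\Re\big((c_j-ik_j)X\big)
\leq\frac{w(X)}{\sqrt2}I\leq\frac12I.
\]
By Lemma \ref{test}, $\varphi_X$ is $n$-positive, and $n$ was arbitrary.
\end{proof}

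\begin{cor}
If the numerical range of $X\in\M_n$ lies in a closed half-disc with centre $0$
and radius $\frac1{\sqrt2}$, then $X\in W_n(J_3)$.
\end{cor}

\section{Complete positivity on the operator system generated by
$\diag(1,-1,i,-i)$}\label{normal}

In this section, we show that Lemma \ref{unitary} also yields
\cite[Theorem 7.2]{DDM}. The proof in \cite{DDM} quotes the implication
(4)$\Rightarrow$(5) from Choi-Li \cite{CL2}, which we do not need. The step
(5)$\Rightarrow$(6) below is taken from \cite{DDM}.

\begin{thm}
Let $T=\diag(1,-1,i,-i)$ and $X\in\BH$, and let $\varphi$ be the unital linear
map on $\OS(T)$ with $\varphi(T)=X$ and $\varphi(T^*)=X^*$. The following
conditions are equivalent.
\begin{enumerate}
\item $\varphi$ is completely positive.
\item $\varphi$ is contractive.
\item $\|\alpha X_1+\beta X_2\|\leq\max\{|\alpha|,|\beta|\}$ for all
$\alpha,\beta\in\CC$.
\item The operator
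$\widetilde X=\left(\begin{smallmatrix}0&2X_1\\2X_2&0\end{smallmatrix}\right)$
satisfies $w(\widetilde X)\leq1$.
\item $X=P_1-P_2+i(P_3-P_4)$ for some positive operators $P_j$ with sum $I$.
\item $X_j=V^*A_jV$ for $j=1,2$, where
$V:\mathcal{H}\to\mathcal{H}\oplus\mathcal{H}$ is an isometry and $A_1,A_2$ are
self-adjoint contractions with $A_1A_2=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $T_1=\diag(1,-1,0,0)$ and $T_2=\diag(0,0,1,-1)$, so that $\varphi(T_j)=X_j$.

\noindent\textbf{(1)$\Rightarrow$(2)$\Rightarrow$(3):} Use
$\|\alpha T_1+\beta T_2\|=\max\{|\alpha|,|\beta|\}$.

\noindent\textbf{(3)$\Rightarrow$(4):} The diagonal blocks of
$\Re(z\widetilde X)$ vanish, and its other blocks are $zX_1+\overline{z}X_2$ and
the adjoint of this operator. Hence
$w(\widetilde X)=\max_{|z|=1}\|zX_1+X_2\|$.

\noindent\textbf{(4)$\Rightarrow$(1):} The element
$A\otimes I+H\otimes T_1+K\otimes T_2$ is the direct sum of $A\pm H$ and
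$A\pm K$. Suppose it is positive. Then $A\geq0$, and as in Lemma \ref{test} it
suffices to treat $A=I$. In that case $H,K$ are self-adjoint contractions, and
Lemma \ref{unitary} gives
$\|H\otimes X_1+K\otimes X_2\|\leq w(\widetilde X)\leq1$. So the image of the
element is positive.

\noindent\textbf{(1)$\Rightarrow$(5):} By Arveson's extension theorem
\cite[Theorem 7.5]{VP}, a completely positive map from an operator system into
$\BH$ extends to a completely positive map on the ambient $C^*$-algebra. Extend
$\varphi$ to $\M_4$ and let $P_j$ be the image of the $j$th diagonal matrix
unit.

\noindent\textbf{(5)$\Rightarrow$(6):} Put $Q_1=P_1+P_2$ and $Q_2=P_3+P_4$.
Since $-Q_j\leq X_j\leq Q_j$, we have $X_j=Q_j^{1/2}C_jQ_j^{1/2}$ for
self-adjoint contractions $C_j$. Take $A_1=C_1\oplus0$, $A_2=0\oplus C_2$ and
$Vh=Q_1^{1/2}h\oplus Q_2^{1/2}h$.

\noindent\textbf{(6)$\Rightarrow$(3):} The self-adjoint contractions $A_1,A_2$
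have orthogonal ranges, so
$\|\alpha A_1+\beta A_2\|\leq\max\{|\alpha|,|\beta|\}$.
\end{proof}

\section{An Example and a Remark}\label{examples}

Dey-Dhang-Mukherjee conjectured that every unital contractive map on $\OS(J_3)$
is completely positive \cite[Conjecture 6.11]{DDM}. In this section, we show
that such a map need not even be $3$-positive. Thus $2$ cannot be replaced by
$3$ in Theorem \ref{main1}, and conditions (1) and (2) of Theorem \ref{main2}
are not equivalent without the hypothesis on $W(X)$.

\begin{eg}\label{counter}
Let $a=\sqrt{2/7}$, $p=\sqrt{15}/8$, $q=7/8$, and
\[
X=\begin{pmatrix}0&a&0\\0&0&a\\1&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&p&0\\0&0&p\\q&0&0\end{pmatrix}.
\]

We first verify condition (3) of Theorem \ref{main1}. Replacing the entries of a
matrix by their moduli does not decrease its norm. By homogeneity and
continuity, we may therefore assume that $\alpha,\beta>0$ and
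$\alpha^2+\beta^2=1$. Reversing the order of the columns of $\alpha X+\beta X^*$
gives
\[
M=\begin{pmatrix}\beta&a\alpha&0\\a\alpha&0&a\beta\\0&a\beta&\alpha\end{pmatrix}.
\]
This matrix is symmetric with nonnegative entries, so its norm is its largest
eigenvalue. The first and last diagonal entries of $I-M$ are strictly positive,
and their Schur complement is
\[
1-\frac{a^2\alpha^2}{1-\beta}-\frac{a^2\beta^2}{1-\alpha}
=1-\frac27(2+\alpha+\beta)\geq1-\frac27\big(2+\sqrt2\big)>0.
\]
Hence $\|\alpha X+\beta X^*\|=\|M\|\leq1$. By Theorem \ref{main1}, $\varphi_X$
is contractive and $2$-positive.

On the other hand, $BB^*+B^*B=\diag(1,\frac{15}{32},1)\leq I$, while the vector
$f=e_1\otimes e_1+2ap\,e_2\otimes e_2+e_3\otimes e_3$ satisfies
\[
\big\langle(I-2\Re(B\otimes X))f,f\big\rangle
=2-2q-4a^2p^2=\frac14-\frac{15}{56}<0.
\]
By Lemma \ref{test}, $\varphi_X$ is not $3$-positive. In particular,
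$X\notin W_3(J_3)$.
\end{eg}

\begin{rmk}
The test matrix $B$ in Example \ref{counter} was suggested by
\cite[Example 4.10]{DDM}, where a weighted cyclic shift of this type is shown to
have no dilation $\widetilde B$ with
$\widetilde B\widetilde B^*+\widetilde B^*\widetilde B=I$. The extreme points of
the matrix convex set defined by $H^2+K^2\leq I$, called the wild disk, were
studied earlier by Evert-Helton-Klep-McCullough \cite{EHKM}.
\end{rmk}

\end{document}
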